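\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Final state of electronic relaxation in quantum dots:\\
long-time solution of the two-time self-consistent Born kinetics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the long-time limit of the two-time Kadanoff-Baym equations for
one electron in a quantum dot, with the electron-phonon self-energy taken in
the self-consistent Born approximation. No Markov approximation, diagonal
approximation or Kadanoff-Baym ansatz is made. For any finite number of levels,
any nonzero coupling strength and any positive temperature, we prove that the
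solution converges, and we express the limit in closed form through the
spectral density. The limit is thermal if the phonons are dispersive or have
incommensurate energies. For a single dispersionless optical branch the
Boltzmann factor is multiplied by a periodic function of energy, which is fixed
by the initial state. In this case incomplete relaxation and population
upconversion persist as the temperature tends to zero. For two levels at weak
coupling the final populations are evaluated explicitly.
\end{abstract}

\maketitle

\section{Introduction}

According to the golden rule, an electron in a quantum dot can emit a
longitudinal optical (LO) phonon only if a level spacing matches the phonon
energy. A standard way of going beyond this rule is the self-consistent Born
approximation (SCBA), in which the levels are replaced by polaron spectral
densities \cite{IS,KK,Seebeck}. One then wants to know to which state the
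resulting kinetics leads.

Kr\'al, Kh\'as and Zden\v ek \cite{KKZ} studied this question numerically for
two levels. They reduced the kinetics to a rate equation by assuming
instantaneous collisions, diagonal Green's functions and the Kadanoff-Baym
ansatz. In their equation the upper level acquires a final population $N_{1f}$
of tens of percent even at low temperature, whichever level is occupied
initially. They related this incomplete relaxation and upconversion to
experiments \cite{Urayama,Quochi}. Whether the effects survive in a more
accurate kinetic equation was left open \cite{KZ}.

Gartner, Seebeck and Jahnke \cite{GSJ} turned to the full two-time equations.
They asked whether these preserve positivity, whether they lead to a steady
state, and whether that state is thermal, and they noted that no proven answers
were available. Their numerical solutions, for weakly excited quantum wells and
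for dots with a wetting layer, agreed with the Kubo-Martin-Schwinger (KMS)
condition in all cases, although the phonons were dispersionless. The role of
phonon dispersion in two-time kinetics is still being studied numerically
\cite{SW}.

Analytical results exist for neighboring problems. For band electrons and
phonons of a single energy, the Boltzmann equation leads to a Maxwellian
multiplied by a periodic function of energy \cite{GL,Majorana}. Iizuka and
Polchinski \cite{IP} met the one-level SCBA equation for the retarded function
in a matrix model. They argued that it has no real poles at $T>0$, and observed
that the support of its spectral density is periodic. Lebowitz and Pastur
\cite{LP} studied the relaxation of two levels coupled to a reservoir by a
random matrix. To our knowledge, convergence of the two-time electron-phonon
kinetics in a dot has not been proved, nor has its limit been determined.

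In this paper we answer the three questions of Ref.~\cite{GSJ} for a single
electron in a dot with finitely many levels. Theorem~\ref{main} gives the final
state at arbitrary coupling. Theorem~\ref{floor} shows that the two effects of
Ref.~\cite{KKZ} survive without the three approximations made there.
Theorem~\ref{weak} gives their size at weak coupling and shows that $N_{1f}$
depends strongly on the initial state.

\section{The transport equations}

The dot has $N$ orbital states. Its Hamiltonian is a Hermitian matrix $h$ with
eigenvalues $E_n$, and we set $\hbar=1$. The phonon label $q$ runs over the
Brillouin zones of finitely many branches. The phonon energies obey
$0<\omega_q\le\omega_{\max}$, and the occupations are
$\nu_q=(e^{\beta\omega_q}-1)^{-1}$, with $0<\beta=1/k_BT<\infty$. In terms of
standing waves the interaction is $\int dq\,\Phi_q(b_q+b_q^\dagger)$, with
Hermitian $N\times N$ matrices $\Phi_q$. We assume that
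$\kappa=\int dq\,(1+2\nu_q)\|\Phi_q\|^2$ is finite, together with the following
two conditions (``a.e.'' means almost every).
\begin{itemize}
\item[(A)] $\Phi_q$ is invertible for a.e.\ $q$. For any fixed nonzero vectors
$u,v$, we have $u^\dagger\Phi_qv\ne0$ for a.e.\ $q$.
\item[(B)] Each branch is either flat ($\omega_q$ is constant) or dispersive
(its density of states is absolutely continuous). Flat branches of equal energy
are counted as one.
\end{itemize}

Condition (A) holds for the Fr\"ohlich coupling to bulk modes. With the
coupling constant $A_q$ and $\omega_{\bf q}=\omega_{-{\bf q}}$, we have
\[
(\Phi_q)_{mn}\propto|A_q|\int d^3r\,\psi_m^*\psi_n\,
(\cos{\bf qr}+\sin{\bf qr}).
\]
Suppose that the orbitals decay exponentially, and that no product of two
nonzero combinations of them vanishes identically. The cubic dot of
Ref.~\cite{KKZ} is an example. The matrix of integrals is then analytic in
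${\bf q}$ and equals $1$ at ${\bf q}=0$. None of its matrix elements between
nonzero vectors vanishes identically, because the transform is injective. This
gives (A).

We write $x=(q,+)$ for the emission and $x=(q,-)$ for the absorption of a
phonon, and put
\[
\omega_{q,\pm}=\pm\omega_q,\qquad L_{q,+}=\sqrt{1+\nu_q}\,\Phi_q,\qquad
L_{q,-}=\sqrt{\nu_q}\,\Phi_q,\qquad \int dx=\sum_\pm\int dq .
\]
At $t=0$ the electron is placed in the dot with an arbitrary density matrix
$\rho_0$. The SCBA equations for $U(t)=iG^R(t)$ and $F(t,t')=-iG^<(t,t')$ are
\begin{align}
\dot U(t)&=-ihU(t)-\int_0^tds\int dx\,e^{-i\omega_x(t-s)}L_xU(t-s)L_xU(s),
\qquad U(0)=1,\label{U}\\
F(t,t')&=U(t)\rho_0U(t')^\dagger
+\int_0^tds\int_0^{t'}ds'\int dx\,e^{i\omega_x(s-s')}
U(t-s)L_xF(s,s')L_xU(t'-s')^\dagger .\label{F}
\end{align}
These Volterra equations have at most one continuous solution. The electronic
density matrix is $\rho(t)=F(t,t)$. The equations are those of Ref.~\cite{GSJ}
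to first order in the carrier density, written for the dot states. Pauli
blocking factors, which are retained in Ref.~\cite{KKZ}, do not appear in this
one-electron limit.

It is known from the theory of spin polarons that the SCBA has a wave function,
in which bosons are reabsorbed in the reverse order of their emission
\cite{Reiter,Barentzen}. We use this idea at finite temperature. Let
$\mathfrak h=L^2(dx)$ and
$\cH=\mathbb C^N\otimes\bigoplus_{n\ge0}\mathfrak h^{\otimes n}$. A vector in
$\cH$ is a sequence of unsymmetrized functions $\psi_n(x_n,\dots,x_1)$. Let $K$
multiply $\psi_n$ by $\omega_{x_1}+\dots+\omega_{x_n}$, and define
\begin{equation}
H=h+K+V,\qquad
(V\psi)_n=L_{x_n}\psi_{n-1}(x_{n-1},\dots,x_1)
+\int dx\,L_x\psi_{n+1}(x,x_n,\dots,x_1).
\end{equation}
Since $\|V\|\le2\sqrt\kappa$, the operator $H$ is self-adjoint.

Let $J:\mathbb C^N\to\cH$ be the embedding as the component $n=0$. We regard
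$\cH\otimes\mathfrak h$ as a space of $\cH$-valued functions of $x$. Let
$R:\cH\otimes\mathfrak h\to\cH$ be the isometry which turns $x$ into the
rightmost argument $x_1$. Then $RR^\dagger=1-JJ^\dagger$ and
\begin{equation}
H=JhJ^\dagger+RH'R^\dagger+RLJ^\dagger+JL^\dagger R^\dagger,\label{split}
\end{equation}
where $(H'\chi)(x)=(H+\omega_x)\chi(x)$ and $(Lv)(x)=JL_xv$. The last two terms
have finite rank.

Put $U(t)=J^\dagger e^{-iHt}J$. The Schr\"odinger equation and (\ref{split})
give $i\dot U=hU+L^\dagger R^\dagger e^{-iHt}J$ and
\begin{equation}
(R^\dagger e^{-iHt}J)(x)=-i\int_0^tds\,e^{-i(H+\omega_x)(t-s)}JL_xU(s).
\label{duh}
\end{equation}
Hence this $U$ solves (\ref{U}). By iteration of (\ref{duh}), the $n$th
component of $e^{iKt}e^{-iHt}J$ is
\[
\Psi_n(t)=(-i)^n\int_{0<s_1<\dots<s_n<t}d^ns\;e^{i\sum_j\omega_{x_j}s_j}\,
U(t-s_n)L_{x_n}U(s_n-s_{n-1})\cdots L_{x_1}U(s_1).
\]
The Neumann series of (\ref{F}) is precisely
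$\sum_n\int d^nx\,\Psi_n(t)\rho_0\Psi_n(t')^\dagger$. In particular $\rho(t)$
is positive and has unit trace. With $\tau_t(Y)=e^{iHt}Ye^{-iHt}$ we obtain,
for every $N\times N$ matrix $X$,
\begin{equation}
\tr[XF(t+s,t)]=\tr\big[\rho_0J^\dagger\tau_t(Xe^{iKs}e^{-iHs})J\big].
\label{rep}
\end{equation}
We also note that $\|e^{-iKz}Ve^{iKz}\|\le2\sqrt\kappa\,e^{\omega_{\max}|z|}$
and $KJ=0$. The Dyson series therefore shows that $e^{-iHz}J$ is an entire
function of $z$. All Boltzmann-weighted integrals below are thus finite.

For $\operatorname{Im}z>0$ the Green's function $G(z)=J^\dagger(z-H)^{-1}J$
obeys the usual self-consistent equation
\begin{equation}
G(z)^{-1}=z-h-M(z),\qquad M(z)=\int dx\,L_xG(z-\omega_x)L_x .\label{dyson}
\end{equation}
For $\sigma=i(G-G^\dagger)/2\pi$ it gives
\begin{equation}
\sigma(z)=G(z)^\dagger\Big[\frac{\operatorname{Im}z}{\pi}
+\int dx\,L_x\sigma(z-\omega_x)L_x\Big]G(z),\label{im}
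\end{equation}
and the same identity holds with $G$ and $G^\dagger$ interchanged. Both $G$ and
$M$ are Cauchy transforms of finite positive matrix measures. They have finite
boundary values $G(E)$ and $M(E)$ for a.e.\ real $E$, and $G(E)$ is invertible.
The boundary value $\sigma(E)$ is the spectral density. The weak-type
inequality for Cauchy transforms \cite{Loomis} says that the set
$\{E:\|M(E)\|>\epsilon\}$ has finite measure for every $\epsilon>0$.
Consequently
\begin{equation}
M(E+r)\to0\quad\text{in measure on bounded intervals, as }r\to\infty .
\label{decay}
\end{equation}

\begin{lemma}\label{spec}
The spectrum of $H$ is purely absolutely continuous. There is a set $\cE$ such
that $\sigma(E)$ is positive definite on $\cE$ and vanishes outside it. Up to
null sets, $\cE+\omega_q=\cE$ for a.e.\ $q$.
\end{lemma}

\begin{proof}
Let $\Gamma(E)$ be the density of the absolutely continuous part of the measure
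of $M$. Then
\begin{equation}
\sigma(E)=G(E)^\dagger\Gamma(E)G(E),\qquad
\Gamma(E)\ge\int dx\,L_x\sigma(E-\omega_x)L_x .\label{gamma}
\end{equation}
Put $\cN(E)=\ker\sigma(E)$. By (\ref{gamma}),
$\Phi_qG(E)\cN(E)\subset\cN(E\pm\omega_q)$ for a.e.\ $(E,q)$. The matrix
$\Phi_qG(E)$ is invertible and both signs occur, so the dimensions agree:
\begin{equation}
\cN(E+\omega_q)=\Phi_qG(E)\cN(E)=\cN(E-\omega_q).\label{ker}
\end{equation}
We first find $\cE$ and show that the measure of $G$ is absolutely continuous.

\emph{Some branch is dispersive.} The periods of $\cN$ form a closed group
containing a.e.\ $2\omega_q$. Hence $\cN$ is constant a.e. By (\ref{ker}) and
(A) it is $0$ or $\mathbb C^N$. The dispersive branch contributes a nonzero
absolutely continuous part to the measure of $M$, so $\Gamma$ is not zero.
Thus $\cN=0$ and $\cE=\mathbb R$. Furthermore,
\[
\Gamma(E)\ge\int_{\rm branch}dx\,\lambda_{\min}(L_x^2)\,
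\min\{1,\lambda_{\min}(\sigma(E-\omega_x))\},
\]
where $\lambda_{\min}$ is the lowest eigenvalue. The right side is positive. It
is also continuous, being the convolution of an integrable function with a
bounded one. By the Poisson formula, $-\operatorname{Im}M(z)$ has a positive
lower bound on each bounded subset of the upper half-plane. So $G$ is bounded
there, and its measure is absolutely continuous.

\emph{All branches are flat.} On a given branch the left side of (\ref{ker})
does not depend on $q$. By (A), $\cN(E)$ is $0$ or $\mathbb C^N$, which gives
$\cE$. For a branch of energy $\omega$ put
$S[X]=\int_{\rm branch}dq\,\Phi_qX\Phi_q$. By (A) and compactness of the unit
sphere, there is $c>0$ such that
\begin{equation}
S[X]\ge c\,\tr X\qquad(X\ge0).\label{flat}
\end{equation}
(Bounds of this type are a standard tool for matrix Dyson equations
\cite{AEK}.) The trace of (\ref{im}) gives
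\[
\tr\sigma(z)\ge c(1+\nu)\|G(z)\|^2\tr\sigma(z-\omega),\qquad
\tr\sigma(z-\omega)\ge c\nu\|G(z-\omega)\|^2\tr\sigma(z).
\]
Multiplying these, we get
\begin{equation}
\|G(z)\|\,\|G(z-\omega)\|\le\big[c^2\nu(1+\nu)\big]^{-1/2}.\label{prod}
\end{equation}
Therefore $(z-h)G(z)=1+M(z)G(z)$ is bounded. The singular part of the measure
of $G$ can thus consist only of atoms at the points $E_n$.

Suppose that there are atoms. Let $E_*$ be the lowest one, with matrix weight
$A\ne0$, and take the branch with the largest $\omega$. For $z=E_*+i\eta$ and
$\eta\to0$ we have $\eta G(z)\to-iA$ and $\pi\eta\sigma(z)\to A$. In
$M(z-\omega)$ every argument of $G$ other than $z$ has real part below $E_*$.
Hence $G(z-\omega)/\eta\to-i(\nu S[A])^{-1}$. Equation (\ref{im}) at $z-\omega$
now gives
\[
\pi\sigma(z-\omega)/\eta\ge(\nu S[A])^{-1}+o(1).
\]
Inserting this in (\ref{im}) at $z$, we find
$A\ge e^{\beta\omega}A\,S\big[S[A]^{-1}\big]A$. We multiply by the
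pseudoinverse of $A$, take the trace, and use $\tr(XS[Y])=\tr(S[X]Y)$. The
result is $\operatorname{rank}A\ge e^{\beta\omega}N$, which is impossible.

\emph{The rest of the spectrum.} Let $\cC$ be the closed span of the vectors
$e^{-iHt}Jv$. We have shown that $H$ is absolutely continuous on $\cC$. If
$\psi\perp\cC$, then $J^\dagger e^{-iHt}\psi=0$ for all $t$, and (\ref{split})
gives
\begin{equation}
R^\dagger e^{-iHt}\psi=e^{-iH't}R^\dagger\psi .\label{perp}
\end{equation}
Let $\psi$ have a singular spectral measure, carried by a null set $D$. Then
$\psi\perp\cC$, so $\psi_0=0$. By (\ref{perp}), the spectral measure of
$(R^\dagger\psi)(x)$ is carried by $D-\omega_x$ for a.e.\ $x$, and so it is
singular too. By induction on $n$, the $n$th component of every singular vector
vanishes.
\end{proof}

\section{Electronic relaxation}

We call the phonon spectrum \emph{commensurate} if all branches are flat and
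their energies are integer multiples of a common unit. We denote the largest
such unit by $\delta$. For a single dispersionless LO branch, $\delta=E_{LO}$.
Define
\[
\langle f\rangle(E)=\sum_{k\in\mathbb Z}f(E+k\delta)\quad
\text{(commensurate case)},\qquad
\langle f\rangle=\int f(E)\,dE\quad\text{(otherwise)}.
\]
Below, ``periodic'' means $\delta$-periodic in the first case and constant in
the second.

\begin{theorem}\label{main}
Assume (A) and (B). For every $T>0$, every $\rho_0$ and every real $s$,
\begin{equation}
F_f(s)\equiv\lim_{t\to\infty}F(t+s,t)
=\int_\cE dE\,e^{-iEs}\,p(E)\,e^{-\beta E}\sigma(E),\qquad
p=\frac{\langle\tr\rho_0\sigma\rangle}{\langle e^{-\beta E}\tr\sigma\rangle}.
\label{final}
\end{equation}
In particular $\rho(t)$ converges to $\rho_f=F_f(0)$. If the phonon spectrum is
not commensurate, $p$ is a constant independent of $\rho_0$, and the limit is
the thermal (KMS) solution.
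\end{theorem}

The proof compares $H$ with the copy of itself that appears in (\ref{split}).
We use the Kato-Rosenblum theorem \cite{RS}: two self-adjoint operators whose
difference has finite rank possess complete wave operators between their
absolutely continuous subspaces. By Lemma~\ref{spec}, both $H$ and $H'$ are
purely absolutely continuous. Hence the strong limits
\begin{equation}
W_\pm=\lim_{t\to\pm\infty}e^{iH't}R^\dagger e^{-iHt}\label{wave}
\end{equation}
exist, are unitary from $\cH$ onto $\cH\otimes\mathfrak h$, and intertwine $H$
with $H'$.

We identify $\cC$ with the space of functions $u:\cE\to\mathbb C^N$ having
finite norm $(\int u^\dagger\sigma u\,dE)^{1/2}$. Then $H$ is multiplication by
$E$, and $Jv$ is the constant function $v$. Put $(\Theta_ru)(E)=u(E+r)$. For
$u\in\cC$ and a.e.\ $x$, the vectors $(W_\pm u)(x)$ lie in $\cC$, and
\begin{equation}
(W_+u)(x)=\Theta_{\omega_x}L_xGu,\qquad
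(W_-u)(x)=\Theta_{\omega_x}L_xG^\dagger u .\label{W}
\end{equation}
Indeed, by (\ref{duh}) the vector $(e^{iH't}R^\dagger e^{-iHt}Jv)(x)$ is the
function
\[
E\mapsto-i\int_0^tds\,e^{i(E+\omega_x)s}L_xU(s)v.
\]
Its averages over $t>0$ and $t<0$ with the weight $\eta e^{-\eta|t|}$ are
$L_xG(z)v$ and $L_xG(z)^\dagger v$, where $z=E+\omega_x+i\eta$. As $\eta\to0$
they converge in norm to $W_\pm Jv$, and a.e.\ to their boundary values. This
proves (\ref{W}) for constants. Intertwining extends it to bounded functions,
and approximation extends it to all of $\cC$.

\begin{lemma}\label{rigid}
Let a bounded operator $Y$ satisfy $Y=W_\pm^\dagger(Y\otimes1)W_\pm$ for both
signs. Then $Y$ leaves $\cC$ invariant, and acts on it as multiplication by a
bounded periodic scalar function.
\end{lemma}

\begin{proof}
By (\ref{perp}), $W_+=W_-$ on $\cC^\perp$. On $\cC$ the difference $W_+-W_-$
acts as $-2\pi i\,\Theta_{\omega_x}L_x\sigma$, which is injective. Thus
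$\cC^\perp=\ker(W_+-W_-)$. This kernel is invariant under $Y$ and $Y^\dagger$,
and hence so is $\cC$. From now on we work in $\cC$.

Consider operators $\Theta_rB$, where $\cE+r=\cE$ and $B(E)$ is a measurable
matrix function. We take them on their maximal domains, where they are closed.
The graph norm is an $L^2$ norm with the a.e.\ finite weight
\begin{equation}
\sigma(E)+B(E)^\dagger\sigma(E-r)B(E).\label{weight}
\end{equation}
Call such an operator \emph{admissible} if its graph is invariant under
$Y\oplus Y$. The following two rules hold.

(i) Products, linear combinations with equal $r$, and inverses (when $B$ is
invertible a.e.) of admissible operators are admissible. For inverses, exchange
the two components of the graph. For sums and products, the graph over the
natural domain is invariant. That domain is an intersection of two maximal
domains. It is a core, as one sees by cutting $u$ off to sets on which the
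weights (\ref{weight}) and $\sigma^{-1}$ are bounded. Invariance passes to the
closure.

(ii) If the operators $\Theta_rB_k$ are admissible and $B_k\to B$ in measure on
bounded intervals, then $\Theta_rB$ is admissible. Indeed, after a unitary
change of variables independent of $k$, the graph of $\Theta_rB_k$ is the
direct integral of the graphs of the matrices
$\sigma(E-r)^{1/2}B_k(E)\sigma(E)^{-1/2}$. The orthogonal projection on the
graph of a matrix depends continuously on the matrix. So the graph projections
converge strongly, and invariance passes to the limit.

By (\ref{W}) and the hypothesis, for each $u\in\cC$ we have
$Y\Theta_{\omega_x}L_xGu=\Theta_{\omega_x}L_xGYu$ for a.e.\ $x$. For a.e.\ $x$
the constants belong to the domain of $\Theta_{\omega_x}L_xG$. The weight
(\ref{weight}) is then integrable, and the countably many step functions with
rational data form a core. Therefore, for a.e.\ $q$, both operators
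$\Theta_{\pm\omega_q}\Phi_qG$ are admissible.

Fix such a $q$ and write $\omega=\omega_q$. By (i),
$\Theta_{2\omega}=(\Theta_\omega\Phi_qG)(\Theta_{-\omega}\Phi_qG)^{-1}$ is
admissible. Conjugating with its powers, we may replace $B(E)$ by
$B(E+2k\omega)$ in any admissible operator. By (\ref{dyson}) and (\ref{decay}),
\[
2k\omega\,G(E+2k\omega)\to1,\qquad G(E+2k\omega)^{-1}-2k\omega\to E-h
\]
in measure on bounded intervals. The first limit shows that
$\Theta_\omega\Phi_q$ is admissible. Then so is $G$, and the second limit shows
that $E-h$ is admissible.

If there is a flat branch, the constant matrices
$\Phi_q^{-1}\Phi_{q'}=(\Theta_\omega\Phi_q)^{-1}\Theta_\omega\Phi_{q'}$ are
admissible for a fixed $q$ and a.e.\ $q'$ in it. If there is a dispersive
branch, the numbers $r$ with admissible $\Theta_r$ form a group containing a
set of positive measure. By Steinhaus's theorem this group is $\mathbb R$, so
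a.e.\ $\Phi_q$ is admissible. In either case (A) shows that the admissible
constant matrices have no common nontrivial invariant subspace. They form an
algebra, so by Burnside's theorem every constant matrix is admissible.

It follows that $E$ and a.e.\ $\Theta_{\omega_q}$ are admissible. Since $Y$
commutes with $E$, it is multiplication by a matrix function $y(E)$. Applying
the other commutation relations to constant functions shows that $y$ is scalar
and that $y(E+\omega_q)=y(E)$. Extend $y$ by zero outside $\cE$. Its periods
form a closed group containing a.e.\ $\omega_q$. This group contains
$\delta\mathbb Z$ in the commensurate case, and equals $\mathbb R$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
As in the spectral approach to return to equilibrium \cite{JP}, we represent
$\tau_t$ by a unitary group built on an equilibrium vector.

\emph{The equilibrium vector.} Let $\ell^\dagger(f)$ tensor $f\in\mathfrak h$
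on the left, and let $\ell(f)$ be its adjoint. Let $\cM_0$ be the algebra
generated by the $N\times N$ matrices and by the operators
$\ell^\dagger(f)+\ell(f)$ with
$f(q,-)=e^{-\beta\omega_q/2}\,\overline{f(q,+)}$. Let $\cM$ be its weak
closure. Expanding $\Phi_q$ in a basis of Hermitian matrices shows that
$h+V\in\cM_0$. We let $\cM$ act by left multiplication on the Hilbert space of
linear maps $\mathbb C^N\to\cH$, with the Hilbert-Schmidt scalar product.

We use two published results. First, $\cM$ is the tensor product of the matrix
algebra with a free Araki-Woods algebra, and the vacuum is a cyclic and
separating KMS vector of the latter \cite{Shl}. Thus $J$ is cyclic and
separating for $\cM$, and it is a $\beta$-KMS vector for the dynamics generated
by $K$. Second, by Araki's theorem on bounded perturbations \cite{DJP}, we have
$e^{iKt}e^{-iHt}\in\cM$, and $\Xi=e^{-\beta H/2}J$ is a cyclic and separating
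$\beta$-KMS vector for $\tau_t$. In particular
$\varphi(Y)=\tr\Xi^\dagger Y\Xi$ is invariant under $\tau_t$ on $\cM$.
Continuing the constant function $\varphi(\tau_t(Y))$ to $it=\beta/2$ gives
\begin{equation}
\varphi(Y)=\tr\big[J^\dagger Ye^{-\beta H}J\big],\qquad Y\in\cM.\label{phi}
\end{equation}
The formula $\mathcal U_tY\Xi=\tau_t(Y)\Xi$ defines a unitary group.

In the commensurate case $e^{2\pi iK/\delta}=1$, so that
$e^{2\pi iH/\delta}\in\cM$. Hence in both cases $g(H)\in\cM$ for every bounded
periodic $g$. Let $\mathcal P$ be the projection on the closed span of the
vectors $g(H)\Xi$. These vectors are fixed by $\mathcal U_t$.

\emph{Convergence.} Let $Q$ be a weak limit of $\mathcal U_{t_j}$, with
$t_j\to\infty$. Then $\mathcal U_{-t_j}\to Q^\dagger$. Since $Q$ commutes with
every $\mathcal U_t$, it commutes with $Q^\dagger$. The unit ball of $\cM$ is
weakly compact and $\Xi$ is separating. Therefore, for $Y\in\cM$, the operators
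$\tau_{\pm t_j}(Y)$ converge weakly to elements $Y_\pm\in\cM$, determined by
$Y_+\Xi=QY\Xi$ and $Y_-\Xi=Q^\dagger Y\Xi$. We claim that, with matching signs,
\begin{equation}
Y_\pm=W_\pm^\dagger(Y_\pm\otimes1)W_\pm .\label{fix}
\end{equation}

For $Y\in\cM_0$ the operator $YR-R(Y\otimes1)$ has finite rank, because this
holds for the generators. Hence $Y-R(Y\otimes1)R^\dagger$ has finite rank.
Since $e^{-iHt}\to0$ weakly, the image of this operator under $\tau_t$ tends
weakly to zero. By (\ref{wave}), this means that
$\tau_t(Y)-W_\pm^\dagger(\tau_t(Y)\otimes1)W_\pm\to0$ weakly as
$t\to\pm\infty$. This is (\ref{fix}) on $\cM_0$. By Kaplansky's theorem, any
$Y\in\cM$ is a strong limit of a bounded sequence $Y^{(k)}\in\cM_0$. Then
$Y^{(k)}_\pm\Xi\to Y_\pm\Xi$. As $\Xi$ is separating and the sequence is
bounded, $Y^{(k)}_\pm\to Y_\pm$ strongly. So (\ref{fix}) holds on $\cM$.

Because $Q$ and $Q^\dagger$ commute, $(Y_+)_-=(Y_-)_+$. By (\ref{fix}), this
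operator satisfies the hypothesis of Lemma~\ref{rigid} for both signs. The
range of $\Xi$ lies in $\cC$, so $Q^\dagger QY\Xi=y(H)\Xi$ with a bounded
periodic $y$. Thus the range of $Q^\dagger Q$ lies in that of $\mathcal P$,
which implies $Q(1-\mathcal P)=0$. Also $Q\mathcal P=\mathcal P$, and therefore
$Q=\mathcal P$. All weak limit points coincide, and we conclude that
\begin{equation}
\tau_t(Y)\to y(H)\quad\text{weakly as }t\to\infty .\label{limit}
\end{equation}

\emph{The limit.} For bounded periodic $g$, invariance gives
$\varphi(Yg(H))=\varphi(\tau_t(Y)g(H))$. Letting $t\to\infty$, we get
$\varphi(Yg(H))=\varphi(y(H)g(H))$. Take $Y=Xe^{iKs}e^{-iHs}$. By (\ref{phi}),
\begin{equation}
\int dE\,g\,e^{-iEs}e^{-\beta E}\tr(X\sigma)
=\int dE\,g\,y\,e^{-\beta E}\tr\sigma .\label{balance}
\end{equation}
Since $g$ is arbitrary,
$y=\langle e^{-iEs}e^{-\beta E}\tr X\sigma\rangle/
\langle e^{-\beta E}\tr\sigma\rangle$ on $\cE$. By (\ref{rep}) and
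(\ref{limit}),
\[
\tr[XF(t+s,t)]\to\int dE\,y\tr(\rho_0\sigma)
=\int_\cE dE\,p\,e^{-iEs}e^{-\beta E}\tr(X\sigma).\qedhere
\]
\end{proof}

In the commensurate case, formula (\ref{final}) has a simple meaning. The
initial state puts the weight $\langle\tr\rho_0\sigma\rangle$ on each ladder of
energies $E+k\delta$. This weight is then distributed thermally along its own
ladder.

The resulting memory is not confined to weak coupling. Formula (\ref{final})
gives $\tr F_f(2\pi/\delta)=\tr[\rho_0U(2\pi/\delta)]$. Replace $\Phi_q$ by
$\lambda\Phi_q$. Then $U(2\pi/\delta)$ is entire in $\lambda$ and equals
$e^{-2\pi ih/\delta}$ at $\lambda=0$. So if $E_m-E_n\notin\delta\mathbb Z$, the
initial levels $m$ and $n$ lead to different limits $F_f$ for all $\lambda$
outside a discrete set. At most one of these limits can be thermal.

We now specialize to one flat branch of energy $\omega=E_{LO}$ and ask whether
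any level is emptied at low temperature.

\begin{theorem}\label{floor}
For one flat branch obeying (A), there are $T_0>0$ and $c_0>0$ such that
$\rho_f\ge c_0$ for all $0<T\le T_0$ and all $\rho_0$.
\end{theorem}

\begin{proof}
Let $\|S[X]\|\le C\|X\|$. Choose $T_0$ so small that $N\nu\le1/4$ and
$(C/c)e^{-\beta\omega/2}\le1/2$ for $T\le T_0$. All constants below are
independent of $T$ and $\rho_0$. Put $\varrho=pe^{-\beta E}\sigma$ on $\cE$,
and zero elsewhere. Let $f=\tr\varrho$, so that $\int f\,dE=1$. Equation
(\ref{im}) and the periodicity of $p$ give
\begin{equation}
\varrho(E)=G(E)\big\{(1+\nu)S[\varrho(E+\omega)]
+\nu S[\varrho(E-\omega)]\big\}G(E)^\dagger.\label{stat}
\end{equation}
By (\ref{prod}), $\nu\|S[G(E+\omega)]\|\,\|G(E)\|\le1/2$. For any unit vector
$v$, the identities $(E-h)G=1+MG$ and $v^\dagger=v^\dagger G(E-h-M)$ therefore
imply
\begin{gather}
\big(|E|-\|h\|-2C\|G(E-\omega)\|\big)\,\|G(E)\|\le3/2,\label{up}\\
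\big(|E|+\|h\|+2C\|G(E-\omega)\|\big)\,\|G(E)^\dagger v\|\ge1/2.\label{low}
\end{gather}
Since $(E-h)G(E)$ is bounded at fixed $T$, we have $G(E)\to0$ as $E\to-\infty$.
Induction up each ladder with (\ref{up}) now yields
\begin{equation}
\|G(E)\|\le3/|E|\le1\qquad\text{for }E\le-E_c,\quad E_c=3+2\|h\|+4C.
\label{tail}
\end{equation}

We next confine $f$ to a fixed interval. For $\Lambda\ge E_c$, (\ref{stat}) and
(\ref{tail}) give $\int_{E<-\Lambda}f\le36C/\Lambda^2$. For the other tail
write $f=\langle\tr\rho_0\sigma\rangle w$, with
$w=e^{-\beta E}\tr\sigma/\langle e^{-\beta E}\tr\sigma\rangle$. On $\cE$ we
have $\langle w\rangle=1$ and
$w(E+k\omega)\le e^{-\beta k\omega}\tr\sigma(E+k\omega)/\tr\sigma(E)$. Using
$\tr\rho_0\sigma\le\tr\sigma$, we find
\[
\int_{E>\Lambda}f\le\int_{E>\Lambda}\tr\rho_0\sigma
+\sum_{k\ge1}\int dE\,\tr[\rho_0\sigma(E)]\,w(E+k\omega)
\le\frac{\|h\|^2+\kappa}{\Lambda^2}+N\nu .
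\]
The first term was bounded with the second moment
$J^\dagger H^2J=h^2+\int dx\,L_x^2$. As $\kappa$ is bounded for $T\le T_0$, we
can fix $\Lambda$ such that $\int_{-\Lambda}^\Lambda f\ge1/2$.

Let $f_v=v^\dagger\varrho v$. From (\ref{stat}) and (\ref{flat}),
\[
f_v(E)\ge c\,\|G(E)^\dagger v\|^2f(E+\omega),\qquad
f(E-\omega)\ge c\,\|G(E-\omega)\|^2f_v(E).
\]
The first inequality and (\ref{low}) give
\[
f(E+\omega)\le{\rm const}\,\big[(1+E^2)f_v(E)
+\|G(E-\omega)\|^2f_v(E)\big].
\]
The last term is at most $f(E-\omega)/c$. If $E-\omega\le-E_c$, it is also at
most $f_v(E)$. Starting from an energy in $[-\Lambda,\Lambda]$, the iteration
therefore ends after at most a fixed number $j_0$ of steps, and
\[
f(E)\le{\rm const}\sum_{j=0}^{j_0}f_v\big(E-(2j+1)\omega\big),
\qquad|E|\le\Lambda .
\]
Integration gives $1/2\le{\rm const}\;v^\dagger\rho_fv$.
\end{proof}

Finally we take the two-level dot of Ref.~\cite{KKZ}, with $E_0=0$ and
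$E_1=\xi\omega$, where $\xi>0$ is the detuning. We write the coupling as
$\lambda\Phi_q$ and put $\alpha_{01}=\int dq\,|(\Phi_q)_{01}|^2$. Let
$N_{1f}^{(n)}$ be the final population of the upper level when the electron
starts in level $n$.

\begin{theorem}\label{weak}
Fix $T>0$ and $\xi$, and let $\lambda\to0^+$. If $\xi$ is not an integer, then
\begin{align}
N_{1f}^{(0)}&=\frac{2\lambda^2\alpha_{01}}{\omega^2}
\Big[\frac{1+\nu}{(\xi+1)^2}+\frac{\nu}{(\xi-1)^2}\Big]+O(\lambda^3),
\label{upc}\\
1-N_{1f}^{(1)}&=\frac{2\lambda^2\alpha_{01}}{\omega^2}
\Big[\frac{1+\nu}{(\xi-1)^2}+\frac{\nu}{(\xi+1)^2}\Big]+O(\lambda^3).
\label{inc}
\end{align}
If $\xi=1$, then
\begin{equation}
N_{1f}^{(0)}=\tfrac12e^{-\beta\omega}+O(\lambda),\qquad
N_{1f}^{(1)}=\tfrac12+O(\lambda).\label{res}
\end{equation}
\end{theorem}

\begin{proof}
Write $H=H_0+\lambda V$, $P_n=|n\rangle\langle n|$ and $\sigma_n=\sigma_{nn}$.
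Let $y_m(H)$ be the limit (\ref{limit}) of $\tau_t(P_m)$. Starting from level
$n$, the final population of level $m$ is $\int y_m\sigma_n\,dE$.

\emph{Noninteger $\xi$.} Let $m\ne n$. Choose a smooth $\omega$-periodic
function $\chi_n$ which equals $1$ near $E_n+\omega\mathbb Z$ and $0$ near
$E_m+\omega\mathbb Z$, and put $\chi_m=1-\chi_n$. Then $\chi_n(H_0)=P_n$. Since
$V$ is bounded, $\chi_n(H)$ is a projection for small $\lambda$. The Fourier
series of $\chi_n$ and the Dyson expansion show that it has a first-order
expansion in $\lambda$, with remainder $O(\lambda^2)$ in norm. In particular
\[
\|\chi_n(H)P_m\chi_n(H)\|=\|P_m\chi_n(H)\|^2=O(\lambda^2).
\]
Applying $\tau_t$ and letting $t\to\infty$, we get $\chi_ny_m=O(\lambda^2)$
uniformly on $\cE$. Likewise $\chi_m(1-y_m)=O(\lambda^2)$. Hence
\begin{equation}
\int y_m\sigma_n=[1+O(\lambda^2)]\int\chi_m\sigma_n+\int\chi_ny_m\sigma_n.
\label{two}
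\end{equation}
Inserting the factor $e^{-\beta(E-E_n)}$ in the last integral changes it by
$O(\lambda^3)$, because
$\|(1-e^{-\beta(H-E_n)})J|n\rangle\|=O(\lambda)$. By (\ref{balance}) with
$g=\chi_n$, $X=P_m$ and $s=0$,
\[
\int\chi_ny_me^{-\beta(E-E_n)}\sigma_n
=\int\chi_n(1-y_m)e^{-\beta(E-E_n)}\sigma_m
=[1+O(\lambda^2)]\int\chi_ne^{-\beta(E-E_n)}\sigma_m .
\]
The two integrals that remain are the squared norms of $\chi_m(H)J|n\rangle$
and $\chi_n(H)e^{-\beta(H-E_n)/2}J|m\rangle$. Both vectors vanish at
$\lambda=0$. With $\Delta=E_m-E_n$, first-order perturbation theory gives
\begin{align*}
\int\chi_m\sigma_n&=\lambda^2\alpha_{01}
\Big[\frac{1+\nu}{(\Delta+\omega)^2}+\frac{\nu}{(\Delta-\omega)^2}\Big]
+O(\lambda^3),\\
\int\chi_ne^{-\beta(E-E_n)}\sigma_m&=\lambda^2\alpha_{01}
\Big[\frac{(1+\nu)e^{-\beta\omega}}{(\Delta-\omega)^2}
+\frac{\nu e^{\beta\omega}}{(\Delta+\omega)^2}\Big]+O(\lambda^3).
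\end{align*}
The brackets are equal, since $1+\nu=\nu e^{\beta\omega}$. Now (\ref{two})
yields (\ref{upc}) and (\ref{inc}).

\emph{Resonance.} For $\xi=1$ we have $e^{2\pi iH_0/\omega}=1$. The Dyson
expansion gives, in norm,
\begin{equation}
\frac{\omega}{2\pi\lambda}\sin\frac{2\pi H}{\omega}=V_r+O(\lambda),
\label{sin}
\end{equation}
where $V_r$ is the average of $e^{iH_0t}Ve^{-iH_0t}$ over a period. Explicitly,
\[
V_r=\sqrt{\alpha_{01}}\,\big(|1\rangle\langle0|\,d
+|0\rangle\langle1|\,d^\dagger\big),\qquad
d=\sqrt{1+\nu}\,\ell(e_+)+\sqrt\nu\,\ell^\dagger(e_-).
\]
Here $e_+$ and $e_-$ are orthogonal unit vectors, proportional to
$(\Phi_q)_{01}$ on the emission events and to $(\Phi_q)_{10}$ on the absorption
events.

We have $\|d^\dagger\psi\|\ge(\sqrt{1+\nu}-\sqrt\nu)\|\psi\|$. Hence the
nonzero spectrum of $V_r$ is separated from zero, and $\ker V_r$ lies in the
range of $P_0$. Let $\Pi_+,\Pi_-,\Pi_0$ project on the positive, negative and
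zero parts of the spectrum. Since $P_1-P_0$ anticommutes with $V_r$, we have
$\Pi_\pm P_1\Pi_\pm=\Pi_\pm/2$, and so
\[
\sum_j\Pi_jP_1\Pi_j=\tfrac12(1-\Pi_0).
\]
By (\ref{sin}) and the spectral gap, the $\Pi_j$ differ by $O(\lambda)$ from
three complementary projections which are functions of $H$. We replace them by
the latter, apply $\tau_t$, and let $t\to\infty$. This gives
$y_1(H)=\frac12(1-\Pi_0)+O(\lambda)$.

Now $\Pi_0J|1\rangle=0$. The vector $J|0\rangle$ generates under $V_r$ a
half-infinite chain with the sites
\[
|0\rangle,\quad|1\rangle e_-,\quad|0\rangle e_+\otimes e_-,\quad
|1\rangle e_-\otimes e_+\otimes e_-,\ \dots
\]
The hopping elements are alternately $\sqrt{\alpha_{01}\nu}$ and
$\sqrt{\alpha_{01}(1+\nu)}$. The only zero mode has amplitudes
$(-e^{-\beta\omega/2})^j$ on the sites $2j$ and vanishes on the others. Thus
$\|\Pi_0J|0\rangle\|^2=1-e^{-\beta\omega}$, and (\ref{res}) follows.
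\end{proof}

\section{Discussion}

Theorem~\ref{floor} confirms the two qualitative effects reported in
Ref.~\cite{KKZ}. At every coupling strength and detuning, an excited level is
not emptied, and an initially empty excited level acquires a population which
stays above a positive bound as $T\to0$. Here the limit $t\to\infty$ is taken
first.

The quantitative picture is different. The rate equation of Ref.~\cite{KKZ} has
a single final population, while the two-time equations remember the initial
level. At weak coupling and noninteger detuning, an excited electron mostly
stays excited, and the upconversion is only of second order in the coupling. At
the one-phonon resonance the depopulation stops at one half. The energy
dependence of the factor $p(E)e^{-\beta E}$ is essential for these results. The
ansatz used in the rate equation replaces this factor by a constant for each
level.

Theorem~\ref{main} also shows that the thermalization seen in Ref.~\cite{GSJ}
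is not a general property of the two-time kinetics. The ladder structure known
from the Boltzmann equation \cite{GL,Majorana} survives both the memory effects
and the polaron broadening, however strong these are. It is removed by an
arbitrarily small phonon dispersion, or by a second flat branch of
incommensurate energy. This does not contradict the numerical data of
Ref.~\cite{GSJ}. Those data concern systems with a continuum of electronic
states, and they test the populations, which can be nearly thermal even when
$p$ is not constant.

The theorems concern Eqs.~(\ref{U}) and (\ref{F}). They do not cover finite
carrier densities, and they give no rate of convergence. Nor do they assert
that the SCBA is accurate at long times. With finitely many levels and strictly
flat phonons, the original Hamiltonian has a discrete spectrum \cite{SZC}, so
its populations are almost periodic in time. It is consistent with this that
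the values (\ref{res}) coincide with the time averages of the resonant
Jaynes-Cummings oscillations for a thermal mode.

In conclusion, the two-time self-consistent Born kinetics of one electron in a
quantum dot preserves positivity and, under conditions (A) and (B), reaches a
steady state at every positive temperature. That state is given by
(\ref{final}). It is thermal when the phonon spectrum is not commensurate, and
otherwise it is thermal on each phonon ladder separately.

\end{document}
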